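\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}{\bf EXACT POSITIVITY BOUNDS FOR THE MODEL-INDEPENDENT PROBE\\
OF ELECTROWEAK SYMMETRY BREAKING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically the positivity region of the fifteen four-derivative
couplings of the longitudinal weak bosons and the Higgs boson, assuming neither
custodial symmetry nor CP. The conditions are necessary, and every point
satisfying them is realized by the exchange of spin-0 and spin-1 resonances. The
elastic bounds, so far taken as the complete set, are shown to be incomplete. We
give two new closed-form bounds on $W^+_LW^-_L\to Z_Lh$ which can be stronger
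than all elastic bounds by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

The Higgs boson $h$ has been found, but the dynamics behind the electroweak
symmetry breaking mechanism (EWSBM) remains unknown. A model-independent way of
probing it was reviewed in Ref.~\cite{Kuang}: one measures the coefficients
$\ell_n$ of the electroweak chiral Lagrangian (EWCL) \cite{AW} in reactions of
the longitudinal weak bosons. The coefficients were treated there as free
parameters, and the question of {\it which underlying theory produces a measured
set} was left open. With $h$ included, the five quartic coefficients
$\ell_{4,5,6,7,10}$ grow to fifteen.

Not every set can occur, since analyticity and unitarity impose positivity bounds
\cite{positivity}. These were applied to the EWCL without $h$ in
Ref.~\cite{Distler}. With $h$, Ref.~\cite{RR} solved the custodially symmetric
case, which has five coefficients, and found that elastic scattering of
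superposed states gives all the bounds. Ref.~\cite{CCG} treated all fifteen
coefficients. Its analytic constraints, presented as the complete set, also come
from elastic scattering. It further gave numerical upper limits on the size of
the coefficients.

On the other hand, elastic bounds are known to be incomplete in some theories
with several fields \cite{ZZ,Li}. Ref.~\cite{Li} formulated the exact problem as
a semidefinite program, which can be solved numerically point by point.
Ref.~\cite{Bonnefoy} solved it for three real scalars, and found that elastic
bounds suffice under an $O(3)$, $Z_2^3$ or $SO(2)$ symmetry. Very recently, the
quartic gauge couplings of the linearly realized theory were treated in
Refs.~\cite{CCZ,CWZ}, the latter by eliminating auxiliary spectral moments. The
EWCL with $h$ has four scalars and only a $U(1)$ symmetry, and is not covered by
these solutions.

In the following, we solve this case. The sum rule is set up in Sec.~2, and the
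exact region is derived in Sec.~3. In Sec.~4 we show that it is strictly smaller
than the elastic region. Sec.~5 deals with what the coefficients tell us about
the underlying spectrum.

\section{The Electroweak Chiral Lagrangian with a Higgs Boson}

\subsection{The Fifteen Coefficients}

Let $U=e^{i\tau^a\pi^a/v}$, and define
\begin{equation}
V^a_\mu=-\frac i2\Tr(\tau^aU^\dagger D_\mu U)\quad(a=1,2,3),\qquad
V^4_\mu=\frac{\partial_\mu h}{v},\qquad X^{ij}=V^i_\mu V^{j\mu}.
\end{equation}
The four-derivative interaction of four scalars is a quadratic form
$F(X)=F_{ijkl}X^{ij}X^{kl}$. Gauge invariance requires only that it be invariant
under rotations in the 1--2 plane. With $m,m'=1,2$ and $r,r'=3,4$, the general
form is
\begin{align}
F={}&p\,(X^{mm})^2-4q\det(X^{mm'})+4A_{rr'}X^{mr}X^{mr'}
+2(B-A)_{rr'}X^{mm}X^{rr'}\nonumber\\
&-8\gamma\,(X^{13}X^{24}-X^{14}X^{23})+Q(X^{rr'}).
\label{F}
\end{align}
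Here $A$ and $B$ are real symmetric $2\times2$ matrices, and $Q$ is a quadratic
form on such matrices,
\begin{equation}
Q(Y)=a_ZY_{33}^2+a_hY_{44}^2+2c\,Y_{33}Y_{44}+4a_{Zh}Y_{34}^2
+(b_ZY_{33}+b_hY_{44})Y_{34}.
\end{equation}
The CP-odd coefficients are $A_{34},B_{34},b_Z$ and $b_h$. The coupling $\gamma$
is CP-even and breaks the custodial symmetry. In the notation of
Ref.~\cite{Kuang}, with $\hat\ell_n=\ell_nv^2/\Lambda^2$,
\begin{gather}
p=4(\hat\ell_4+\hat\ell_5),\qquad q=2\hat\ell_4,\qquad
A_{33}=2(\hat\ell_4+\hat\ell_6),\nonumber\\
B_{33}=A_{33}+4(\hat\ell_5+\hat\ell_7),\qquad
a_Z=p+8(\hat\ell_6+\hat\ell_7+\hat\ell_{10}).
\end{gather}
In the notation of Ref.~\cite{CCG}, $|\gamma|=|c_8|/8$ and
$|B_{34}|=|2c_6+c_7|/4$.

We work at energies far above $M_W$ and $m_h$, and neglect these masses and the
gauge and Yukawa couplings. The equivalence theorem \cite{ET} then identifies the
longitudinal amplitudes with those of the $\pi^a$. Their four-derivative part is
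\begin{equation}
T_{ij\to kl}=\frac{2}{v^4}\big(F_{ijkl}\,s^2+F_{ikjl}\,t^2+F_{iljk}\,u^2\big).
\label{T}
\end{equation}
Since $s^2,t^2,u^2$ span the quadratic polynomials, (\ref{T}) is the most general
Bose-symmetric amplitude of this order. Table~I shows which process measures
which coefficient.

\begin{table}[ht]
{\footnotesize {\bf TABLE I.} The four-derivative amplitudes, up to overall
phases. All weak bosons are longitudinal, and $\Sigma=s^2+t^2+u^2$.}
\begin{center}
\begin{tabular}{||l|l||}
\hline\hline
Process & $v^4T/2$\\ \hline
$W^+W^+\to W^+W^+$ & $2q\,s^2+(p-q)(t^2+u^2)$\\
$W^+W^-\to ZZ$ & $(B-A)_{33}\,s^2+A_{33}(t^2+u^2)$\\
$W^+W^-\to hh$ & $(B-A)_{44}\,s^2+A_{44}(t^2+u^2)$\\
$W^+W^-\to Zh$ & $(B-A)_{34}\,s^2+A_{34}(t^2+u^2)\pm i\gamma(t^2-u^2)$\\
$ZZ\to hh$ & $c\,s^2+a_{Zh}(t^2+u^2)$\\
$ZZ\to ZZ$,\quad $hh\to hh$ & $a_Z\Sigma$,\quad $a_h\Sigma$\\
$ZZ\to Zh$,\quad $hh\to Zh$ & $b_Z\Sigma/4$,\quad $b_h\Sigma/4$\\
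\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The Sum Rule}

Consider two real superpositions $\alpha=(z,x)$ and $\beta=(w,y)$ of the four
fields. We combine the charged components into complex numbers $z=z_1+iz_2$ and
$w=w_1+iw_2$, while $x,y\in\mathbb R^2$ are the $(Z,h)$ components. Put
\begin{equation}
\bar zw=\xi+i\zeta,\qquad Y=\tfrac12(xy^T+yx^T),\qquad n=x_3y_4-x_4y_3.
\end{equation}
For any symmetric matrix $Y$ we write $A(Y)=\Tr(AY)$, $B(Y)=\Tr(BY)$ and
\begin{equation}
\Delta(Y)=-4\det Y=4Y_{34}^2-4Y_{33}Y_{44}.
\end{equation}
The matrices of the form $\frac12(xy^T+yx^T)$ are exactly those with
$\Delta\ge0$, and for them $\Delta(Y)=n^2$.

By (\ref{T}), the forward amplitude for $\alpha\beta\to\alpha\beta$ is
$4s^2P/v^4$, where $P$ is $F$ evaluated at
$X^{ij}=\frac12(\alpha^i\beta^j+\alpha^j\beta^i)$:
\begin{equation}
P=p\,\xi^2+q\,\zeta^2+|z|^2\,y^TAy+|w|^2\,x^TAx+2\xi B(Y)+2\gamma\,\zeta n+Q(Y).
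\label{P}
\end{equation}
All fifteen coefficients can be read off from $P$.

We make the standard assumptions on the underlying theory. It is Lorentz
invariant, unitary and conserves electric charge, and its forward amplitudes are
analytic, crossing symmetric and $o(s^2)$ at large $|s|$. The twice-subtracted
dispersion relation and the optical theorem then give \cite{positivity}
\begin{equation}
P(\alpha,\beta)=\frac{v^4}{2\pi}\int_{s_0}^\infty\frac{ds}{s^2}\,
\sigma_{\alpha\beta}(s),
\label{sum}
\end{equation}
where $\sigma_{\alpha\beta}$ is the total cross section and $s_0$ lies below the
new physics. This holds for the tree-level coefficients if loops of the light
fields are neglected. If such loops are kept, it holds for the effective
coefficients defined by the arc integral \cite{arcs}
$P=\frac{v^4}{4\pi s_0^2}\int_0^\pi d\theta\,e^{-2i\theta}\,
T_{\alpha\beta}(s_0e^{i\theta})$.

Following Refs.~\cite{ZZ,Li}, we use the fact that $\sigma_{\alpha\beta}$ is a
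sum of squared amplitudes, each bilinear in $\alpha$ and $\beta$. The final
states can be taken with definite charge and angular momentum $J$. By Bose
symmetry, the amplitude is symmetric in $\alpha,\beta$ for even $J$ and
antisymmetric for odd $J$. Up to complex conjugation, it is therefore a linear
function of
\begin{itemize}
\item $zw$, for charge $\pm2$;
\item $zy+wx$ (even $J$) or $zy-wx$ (odd $J$), for charge $\pm1$;
\item $(\xi,Y)$ (even $J$) or $(\zeta,n)$ (odd $J$), for charge $0$.
\end{itemize}
Summing the squares, and using $|zw|^2=\xi^2+\zeta^2$, we get
\begin{equation}
P=k\,(\xi^2+\zeta^2)+G_++G_-+\sum_\pm(zy\pm wx)^\dagger H_\pm(zy\pm wx),
\label{dec}
\end{equation}
with $k\ge0$ and
\begin{gather}
G_+=p_0\xi^2+2\xi E(Y)+Q_0(Y),\qquad G_-=q_0\zeta^2+2e\,\zeta n+\lambda n^2,
\nonumber\\
H_\pm=S_\pm+i\kappa_\pm\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{gather}
Here $G_\pm$ are positive semidefinite real quadratic forms in unrestricted
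variables $(\xi,Y)$ and $(\zeta,n)$. The matrices $S_\pm$ are real symmetric, and
$H_\pm\succeq0$ means $S_\pm\succeq0$ and $\kappa_\pm^2\le\det S_\pm$. The terms
of the last sum in (\ref{dec}) expand to
$|z|^2y^TS_\pm y+|w|^2x^TS_\pm x\pm2\xi S_\pm(Y)\pm2\kappa_\pm\zeta n$.
Comparison with (\ref{P}) gives
\begin{gather}
p=p_0+k,\qquad q=q_0+k,\qquad Q=Q_0+\lambda\Delta,\qquad A=S_++S_-,\nonumber\\
B=E+D,\qquad\gamma=e+d,\qquad{\rm where}\quad D=S_+-S_-,\quad d=\kappa_+-\kappa_-.
\label{match}
\end{gather}
We call a set of coefficients {\it allowed} if it can be written in this way. The
task is to eliminate the unknown spectral quantities.

\section{The Allowed Region}

\subsection{Which Coefficients Can Occur?}

Define two families of quadratic forms,
\begin{equation}
Q_\lambda(Y)=Q(Y)-\lambda\Delta(Y),\qquad
R_\nu(Y)=A(Y)^2+(\det A-\nu)\,\Delta(Y).
\end{equation}
Let $I$ be the set of $\lambda\ge0$ for which $Q_\lambda\succeq0$, that is
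\begin{equation}
\begin{pmatrix}a_Z&c+2\lambda&b_Z/2\\c+2\lambda&a_h&b_h/2\\
b_Z/2&b_h/2&4(a_{Zh}-\lambda)\end{pmatrix}\succeq0.
\label{M}
\end{equation}
If $I$ is not empty, it is an interval $[\lambda_-,\lambda_+]$. With
$\bar a=\sqrt{a_Za_h}$, the principal minors give
\begin{equation}
\lambda_+\le\min\Big\{a_{Zh},\frac{\bar a-c}2\Big\},\qquad
\lambda_-\ge\max\Big\{0,-\frac{\bar a+c}2\Big\}.
\label{lam}
\end{equation}
These are equalities when $b_Z=b_h=0$, in particular when CP is conserved.

\medskip\noindent{\bf Theorem.} {\it The coefficients are allowed if and only if
\begin{equation}
p\ge0,\qquad q\ge0,\qquad A\succeq0,\qquad I\ne\emptyset,
\label{basic}
\end{equation}
and there exist $\lambda\in I$ and $\nu\in[0,\det A]$ such that
\begin{equation}
|\gamma|\le\sqrt{q\lambda}+\sqrt\nu,\qquad
|B(Y)|\le\sqrt{p\,Q_\lambda(Y)}+\sqrt{R_\nu(Y)}\quad\mbox{for all }Y.
\label{primal}
\end{equation}
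Given (\ref{basic}), the condition (\ref{primal}) is equivalent to the explicit
inequalities
\begin{equation}
|B(Y)|+\eta|\gamma|\le\sqrt{p\,Q_{\hat\lambda}(Y)}+\eta\sqrt{q\hat\lambda}
+\sqrt{R_{\hat\nu}(Y)}+\eta\sqrt{\hat\nu}
\label{dual}
\end{equation}
for all $Y$ and all $\eta\ge0$. For $\Delta(Y)\le0$, one takes
$\hat\lambda=\lambda_+$ and $\hat\nu=\det A$. For $\Delta(Y)>0$, $\hat\lambda$
and $\hat\nu$ are the points of $I$ and $[0,\det A]$ nearest to
\begin{equation}
\lambda_*=\frac{q\eta^2\,Q}{\Delta\,(p\Delta+q\eta^2)},\qquad
\nu_*=\frac{\eta^2R_0}{\Delta\,(\Delta+\eta^2)},
\label{star}
\end{equation}
respectively ($\hat\lambda$ is arbitrary in $I$ if $p\Delta+q\eta^2=0$).

Every allowed set is the low energy limit of a crossing-symmetric tree amplitude
which obeys twice-subtracted dispersion relations and has only spin-0 and spin-1
poles, with positive residues.}

\subsection{Proof of the Theorem}

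The conditions (\ref{basic}) follow at once from (\ref{match}). We assume them,
and find the possible contributions of the neutral and the charged states to
$(B,\gamma)$.

\runin{i, Neutral States}

By (\ref{match}), $Q_0=Q_\lambda$, $p_0\le p$ and $q_0\le q$. Positivity of
$G_\pm$ thus implies
\begin{equation}
\lambda\in I,\qquad E(Y)^2\le p\,Q_\lambda(Y)\ \ \mbox{for all }Y,\qquad
e^2\le q\lambda.
\label{N}
\end{equation}
Conversely, (\ref{N}) makes $G_\pm$ positive with $k=0$. Let $\cal N$ be the set
of pairs $(E,e)$ satisfying (\ref{N}) for some $\lambda$. It is compact and
convex, since $G_\pm$ are affine in $(E,e,\lambda)$ and $I$ is bounded.

\runin{ii, Singly Charged States}

Let $\cal K$ be the set of pairs $(D,d)$ arising from $H_\pm\succeq0$ with
$S_++S_-=A$. It is also compact and convex, and is given by
\begin{equation}
S_\pm=\tfrac12(A\pm D)\succeq0,\qquad|d|\le\sqrt{\det S_+}+\sqrt{\det S_-}.
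\label{K1}
\end{equation}
We claim that (\ref{K1}) holds if and only if, for some $\nu\in[0,\det A]$,
\begin{equation}
D(Y)^2\le R_\nu(Y)\ \ \mbox{for all }Y,\qquad d^2\le\nu.
\label{K2}
\end{equation}

If $\det A=0$, both conditions say that $d=0$ and $D=\tau A$ with $|\tau|\le1$.
If $\det A>0$, we note that both are covariant under rescaling and under
$SL(2,\mathbb R)$ changes of the neutral basis. We may therefore take $A={\bf1}$
and $D={\rm diag}(d_0+d_1,d_0-d_1)$. With $\nu=\cos^2\chi$, $0\le\chi\le\pi/2$,
\begin{align}
R_\nu(Y)&=\cos^2\!\chi\,(Y_{33}+Y_{44})^2
+\sin^2\!\chi\,\big[(Y_{33}-Y_{44})^2+4Y_{34}^2\big]\ge0,\nonumber\\
D(Y)&=d_0(Y_{33}+Y_{44})+d_1(Y_{33}-Y_{44}).
\end{align}
So (\ref{K2}) says that $|d|\le\cos\chi$, and that $(d_0,d_1)$ lies in the filled
ellipse with semi-axes $\cos\chi$ and $\sin\chi$.

Suppose (\ref{K1}) holds. Then $D={\rm diag}(\cos\theta_1,\cos\theta_2)$ with
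$\theta_{1,2}\in[0,\pi]$, and
\begin{equation}
\sqrt{\det S_+}+\sqrt{\det S_-}
=\Big|\cos\frac{\theta_1}2\cos\frac{\theta_2}2\Big|
+\Big|\sin\frac{\theta_1}2\sin\frac{\theta_2}2\Big|.
\label{dets}
\end{equation}
This equals $\cos\chi$ for $\chi=|\theta_1-\theta_2|/2$. With
$\psi=(\theta_1+\theta_2)/2$ we have $d_0=\cos\psi\cos\chi$ and
$|d_1|=\sin\psi\sin\chi$, so (\ref{K2}) holds.

For the converse, convexity of $\cal K$ lets us consider only the boundary of the
ellipse, $(d_0,d_1)=(\cos\psi\cos\chi,\sin\psi\sin\chi)$ with $\psi$ arbitrary.
Then $D={\rm diag}(\cos\theta_1,\cos\theta_2)$ with $\theta_{1,2}=\psi\mp\chi$.
Hence $S_\pm\succeq0$, and (\ref{dets}) is at least $\cos\chi\ge|d|$. This proves
the claim.

\runin{iii, Combining the Two Contributions}

By (\ref{match}), the coefficients are allowed exactly when
$(B,\gamma)\in{\cal N}+{\cal K}$. We use two standard facts: a point belongs to a
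compact convex set if and only if it is bounded by the support function, and
support functions add when sets are added.

For a positive semidefinite form $W$, the set of linear functions $E$ with
$E^2\le W$ has the support function $\sqrt{W(Y)}$. At fixed $\lambda$ and $\nu$,
(\ref{N}) and (\ref{K2}) therefore give (\ref{primal}).

If instead we let $\lambda$ and $\nu$ vary, the support function of
${\cal N}+{\cal K}$ at $(Y,\pm\eta)$ is
\begin{equation}
\max_{\lambda\in I}\Big[\sqrt{p\,(Q-\lambda\Delta)}+\eta\sqrt{q\lambda}\Big]
+\max_{0\le\nu\le\det A}\Big[\sqrt{R_0-\nu\Delta}+\eta\sqrt\nu\Big].
\label{support}
\end{equation}
For $\Delta\le0$, both brackets are nondecreasing, and the maxima are at the
upper ends. For $\Delta>0$, they are concave on $[0,Q/\Delta]$ and
$[0,R_0/\Delta]$. By the Cauchy--Schwarz inequality, their maxima on these larger
intervals are
\begin{equation}
\sqrt{(p+q\eta^2/\Delta)\,Q}\qquad{\rm and}\qquad\sqrt{(1+\eta^2/\Delta)\,R_0},
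\label{free}
\end{equation}
reached at the points (\ref{star}). The restricted maxima are at the nearest
admissible points. This gives (\ref{dual}).

\runin{iv, Realization by Resonances}

Take an allowed set and its representation (\ref{dec}) with $k=0$. Diagonalizing
$G_\pm$ and $H_\pm$, and separating real and imaginary parts, we get
\begin{equation}
P=\sum_R(\alpha^T\Gamma_R\,\beta)^2+\sum_{R'}(\alpha^T\Omega_{R'}\beta)^2,
\end{equation}
with real symmetric $\Gamma_R$ and real antisymmetric $\Omega_{R'}$. Each of
these matrices is either $U(1)$ invariant or a member of a charged doublet. For
any mass $M$ with $M^2>s_0$, define
\begin{align}
v^4T_{ij\to kl}={}&\frac{2M^2}{M^2-s}\Big[s^2\sum_R\Gamma_R^{ij}\Gamma_R^{kl}
+s(t-u)\sum_{R'}\Omega_{R'}^{ij}\Omega_{R'}^{kl}\Big]\nonumber\\
&+(j\leftrightarrow k,\ s\leftrightarrow t)+(j\leftrightarrow l,\ s\leftrightarrow u).
\label{res}
\end{align}
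These are the exchanges of scalars coupled to $\Gamma^{ij}X^{ij}$, and of spin-1
states coupled to $\Omega^{ij}V^i_\mu V^j_\nu$ in the antisymmetric tensor
formalism of Ref.~\cite{Ecker}.

The first term of (\ref{res}) is invariant under the eight permutations which
preserve the pairing $(ij)(kl)$, so the sum is fully crossing symmetric. It
conserves charge and grows at most like $s$ at fixed $t$. Its pole term at
$s=M^2$ is
$2M^6\big[\sum\Gamma\Gamma+\cos\theta\sum\Omega\Omega\big]/(M^2-s)$, which
contains only $J=0,1$, with positive weights. In the forward direction,
\begin{equation}
v^4T_{\alpha\beta\to\alpha\beta}=\frac{4M^4s^2}{M^4-s^2}\,P.
\end{equation}
The leading low energy term of (\ref{res}) is a Bose-symmetric quadratic
polynomial, so it has the form (\ref{T}). Its forward limit is the given $P$, so
it has the given coefficients. The proof is complete.

\medskip
We see that {\it no further bound on these coefficients follows from positivity
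and crossing of the tree-level $2\to2$ amplitudes, even at $t\ne0$}. It should be
noted that (\ref{res}) is a narrow-resonance amplitude, and we do not claim that
it extends to a complete quantum field theory. The allowed region is a cone.
Upper limits on the overall size of the coefficients, such as those of
Ref.~\cite{CCG}, are a separate constraint which we neither use nor improve.

\section{Comparison with the Elastic Bounds}

\subsection{Two New Bounds on $W^+W^-\to Zh$}

The first inequality in (\ref{primal}), together with (\ref{lam}), gives
\begin{equation}
|\gamma|\le\sqrt{\det A}+\sqrt{q\lambda_+}
\le\sqrt{\det A}+\sqrt{\frac q2\big(\sqrt{a_Za_h}-c\big)}.
\label{new1}
\end{equation}
The second, taken at $Y_{34}=\frac12$, $Y_{33}=Y_{44}=0$, gives
\begin{align}
|B_{34}|&\le\sqrt{A_{33}A_{44}}+\sqrt{p\,(a_{Zh}-\lambda_-)}\nonumber\\
&\le\sqrt{A_{33}A_{44}}+\sqrt{\frac p2\big(2a_{Zh}+\sqrt{a_Za_h}+c\big)}.
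\label{new2}
\end{align}
Both hold whatever the values of the other coefficients. By the Theorem, the
first bound in (\ref{new1}) is attained whenever
\begin{equation}
B=\tau A+E\qquad{\rm with}\quad|\tau|\le1,\quad E^2\le p\,Q_{\lambda_+},
\end{equation}
and in particular for $B=0$.

\subsection{What Does Elastic Scattering Miss?}

The elastic bounds are $P(\alpha,\beta)\ge0$ for all real $\alpha,\beta$. Complex
superpositions add nothing. Indeed $F_{ijkl}+F_{ilkj}$ is symmetric under
$i\leftrightarrow k$ and under $j\leftrightarrow l$, so their forward amplitude
is a sum of $P$'s over the real and imaginary parts of $\alpha$ and $\beta$.

The elastic bounds require $p,q\ge0$, $A\succeq0$, and $Q\ge0$ for $\Delta\ge0$.
To find the rest, note that $(x^TAx)(y^TAy)=R_0(Y)$. Minimizing (\ref{P}) over
$|z|/|w|$ at fixed $\bar zw$ replaces the two $A$ terms by
$2\sqrt{(\xi^2+\zeta^2)R_0}$. Minimizing next over the signs and the common scale
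of $\xi$ and $\zeta$, we find the remaining conditions to be exactly
\begin{equation}
|\xi B(Y)|+|\zeta\gamma|\sqrt\Delta\le\sqrt{(p\xi^2+q\zeta^2)\,Q}
+\sqrt{(\xi^2+\zeta^2)R_0}\qquad(\Delta\ge0).
\label{el}
\end{equation}
For $\xi=1$ and $\zeta=\eta/\sqrt\Delta$, the right-hand side is the sum of the
two terms in (\ref{free}). Thus {\it the elastic bounds are the inequalities
(\ref{dual}) with the restrictions $\lambda\in I$ and $\nu\le\det A$ omitted}. We
now look at three cases.

\runin{i, The CP-Even Coupling $\gamma$}

For $0\le\epsilon\le1$, take
\begin{equation}
p=q=a_h=a_{Zh}=1,\qquad A={\rm diag}(1,\epsilon),\qquad a_Z=\epsilon^2,\qquad
b_Z=b_h=0,
\label{family}
\end{equation}
with $c=-\epsilon$ and $B=0$. An overall positive factor plays no role, so the
actual coefficients may be as small as we like. Here $\lambda_+=\epsilon$, and
the exact bound is $|\gamma|\le2\sqrt\epsilon$.

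For $B=0$, (\ref{el}) reduces to $|\gamma|\sqrt\Delta\le\sqrt{qQ}+\sqrt{R_0}$. We
have
\begin{equation}
Q=(\epsilon Y_{33}-Y_{44})^2+4Y_{34}^2,\qquad
R_0=(Y_{33}-\epsilon Y_{44})^2+4\epsilon Y_{34}^2.
\end{equation}
The triangle inequality and $\sqrt\epsilon\ge\epsilon$ give
\begin{equation}
\sqrt Q+\sqrt{R_0}\ge(1+\epsilon)\sqrt{(Y_{33}-Y_{44})^2+4Y_{34}^2}
\ge(1+\epsilon)\sqrt\Delta,
\end{equation}
with equality at $Y={\rm diag}(1,-1)$. Therefore
\begin{equation}
\mbox{all elastic bounds:}\ \ |\gamma|\le1+\epsilon,\qquad\qquad
\mbox{exact:}\ \ |\gamma|\le2\sqrt\epsilon.
\label{gap}
\end{equation}
The ratio is about 5 at $\epsilon=0.01$, and is unbounded as $\epsilon\to0$. At
$\epsilon=0$ and $\gamma\ne0$, $P$ is a nonnegative biquadratic form which is not
a sum of squares, a phenomenon first found by Choi \cite{Choi}.

The gap does not rely on this choice. Take any coefficients satisfying
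(\ref{basic}) with $B=0$, $q>0$ and $\det A>0$. The elastic bound is then
\begin{equation}
|\gamma|\le\min_{\Delta(Y)=1}\Big[\sqrt{\det A+A(Y)^2}
+\sqrt{q\lambda_++q\,Q_{\lambda_+}(Y)}\Big],
\end{equation}
where the minimum is attained because the first term grows at large $Y$. It
agrees with the exact bound (\ref{new1}) only if a null vector of $Q_{\lambda_+}$
happens to satisfy $A(Y)=0$. Generically the null vector is unique up to scale
and does not do so.

A gap occurs even if $\gamma$ is the only coupling which breaks the custodial
symmetry. The values $p=q=a_Z=a_{Zh}=-c=1$, $A={\bf1}$, $B=0$, $b_Z=b_h=0$ are
custodially symmetric. For $0\le a_h<1$ the null vector is
${\rm diag}(\sqrt{a_h},-1)$, for which $A(Y)\ne0$.

\runin{ii, The CP-Odd Coupling $B_{34}$}

Take (\ref{family}) again, now with $c=\epsilon-2$ and
$\gamma=B_{33}=B_{44}=0$. Then $I=[1-\epsilon,1]$, and (\ref{new2}) gives
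$|B_{34}|\le2\sqrt\epsilon$. This is attained in (\ref{primal}) with
$\lambda=1-\epsilon$ and $\nu=0$, since $Q_{1-\epsilon}$ and $R_0$ are both at
least $4\epsilon Y_{34}^2$.

For $\gamma=0$, (\ref{el}) reduces to $|B(Y)|\le\sqrt{pQ}+\sqrt{R_0}$ for
$\Delta\ge0$. Now $Q=(\epsilon Y_{33}+Y_{44})^2+\Delta$ and
$R_0=(Y_{33}+\epsilon Y_{44})^2+\epsilon\Delta$, so that
\begin{equation}
\sqrt Q+\sqrt{R_0}\ge(1+\epsilon)\sqrt{(Y_{33}+Y_{44})^2+\Delta}
\ge2(1+\epsilon)|Y_{34}|,
\end{equation}
with equality at $Y_{33}=Y_{44}=Y_{34}$. Hence (\ref{gap}) holds for $B_{34}$ as
well.

In both examples, take a point inside the gap and add to $P$ a small positive
multiple of $|\alpha|^2|\beta|^2$. This makes $P$ strictly positive, while the
last bound in (\ref{new1}) or (\ref{new2}) is still violated. So {\it an open set
of the fifteen-dimensional coefficient space passes every elastic bound and is
nevertheless excluded}.

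\runin{iii, Couplings Even in $h$}

If $\gamma=A_{34}=B_{34}=b_Z=b_h=0$, the elastic bounds on the other ten
coefficients are complete. To see this, set $z_2=w_2=0$ in (\ref{P}). The result
is a nonnegative form for three real scalars with a $Z_2^3$ symmetry. By
Ref.~\cite{Bonnefoy}, any such form is a sum of squares of symmetric and
antisymmetric bilinear forms. Averaging this sum over
$(z_1,w_1)\to-(z_1,w_1)$ brings it to the form (\ref{dec}), with
$k=\kappa_\pm=\zeta=0$. The same $G_+$, $S_\pm$ and $\lambda$, with
$G_-=q\zeta^2+\lambda n^2$, then represent the full $P$.

This case contains the custodial one, which explains why no inelastic bound
appeared in Ref.~\cite{RR}.

\section{From the Coefficients to the Underlying Spectrum}

We now return to the question of Ref.~\cite{Kuang}. The construction
(\ref{res}) gives a spectrum for every allowed set. It needs at most four neutral
scalars, two neutral vectors, two singly charged scalars and two singly charged
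vectors, these being the maximal ranks of $G_+$, $G_-$, $H_+$ and $H_-$. In
general the spectrum is not unique. However, points near the boundary of a
positivity cone restrict it \cite{ZZ,Zhang,CWZ}, and the bound (\ref{new1}) does
so in a simple way.

\runin{i, A Large $\gamma$ Requires Odd Angular Momentum}

Comparing (\ref{sum}) with (\ref{dec}), we have
\begin{equation}
\lambda=\frac{v^4}{2\pi}\int_{s_0}^\infty\frac{ds}{s^2}\,\sigma_{Zh}^{J\,{\rm odd}},
\qquad
k=\frac{v^4}{8\pi}\int_{s_0}^\infty\frac{ds}{s^2}\,
\big(\sigma_{W^+W^+}+\sigma_{W^-W^-}\big).
\end{equation}
Suppose that $\delta\equiv|\gamma|-\sqrt{\det A}>0$. By (\ref{K2}),
$|d|\le\sqrt{\det A}$, so $|e|\ge\delta$. Thus {\it there must be neutral states
of odd $J$ which couple to both $W^+_LW^-_L$ and $Z_Lh$}. Since
$e^2\le(q-k)\lambda$, every underlying theory satisfies
\begin{equation}
\lambda\ge\frac{\delta^2}q,\qquad\qquad k\le q-\frac{\delta^2}{\lambda_+}.
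\label{spec}
\end{equation}
The first inequality guarantees a minimal integrated $Z_Lh$ cross section above
$s_0$. The second limits the like-sign $W_LW_L$ cross section.

\runin{ii, Uniqueness on the New Boundary}

Let the first bound in (\ref{new1}) be saturated, with $q$, $\lambda_+$ and
$\det A$ positive. Then $\delta^2=q\lambda_+$, and (\ref{spec}) forces $k=0$ and
$\lambda=\lambda_+$. It follows that $|e|=\sqrt{q\lambda_+}$ and
$|d|=\sqrt{\det A}$, both with the sign of $\gamma$. The latter requires
$\theta_1=\theta_2$ in (\ref{dets}), so that for some $|\tau|\le1$
\begin{equation}
S_\pm=\frac{1\pm\tau}2A,\qquad
\kappa_\pm=\pm\,{\rm sgn}(\gamma)\,\frac{1\pm\tau}2\sqrt{\det A}.
\end{equation}
Since $\lambda_+$ is maximal, $Q_{\lambda_+}$ has a null vector $Y_*$. By
(\ref{N}), $E=B-\tau A$ vanishes on it. In the generic case $A(Y_*)\ne0$, we
obtain
\begin{equation}
\tau=\frac{B(Y_*)}{A(Y_*)}.
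\end{equation}

{\it All the spectral integrals in (\ref{dec}) are then fixed by the low energy
coefficients.} There is no doubly charged contribution. The forms $G_-$ and
$H_\pm$ have rank at most one, so each is reproduced by a single resonance. Even
and odd $J$ share the integrated $W^\pm_LZ_L$ cross section in the ratio
$(1+\tau):(1-\tau)$. The masses, and the spins beyond their being even or odd,
are not fixed at this order.

\section{Conclusions}

The model-independent probe of the EWSBM involves fifteen four-derivative
couplings of $W_L$, $Z_L$ and $h$. Under the assumptions of Sec.~2, their
positivity region is given exactly by (\ref{basic}) and (\ref{dual}), and every
point of it is realized by the resonance amplitude (\ref{res}).

Elastic scattering gives this region for the couplings even in $h$, but not in
general. The bounds (\ref{new1}) and (\ref{new2}) relate $W^+_LW^-_L\to Z_Lh$ to
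the other processes of Table~I. They exclude an open set of coefficients which
all elastic bounds admit, and {\it the improvement can be an arbitrarily large
factor}. They are simple enough to be imposed directly in fits at the LHC and at
future lepton colliders. If the coupling $\gamma$ is found to exceed
$\sqrt{\det A}$, neutral states of odd angular momentum must contribute to the
EWSBM sector, with at least the strength given in (\ref{spec}).

\end{document}
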